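\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\goh}{\mathfrak{h}}
\newcommand{\gol}{\mathfrak{l}}
\newcommand{\tot}{\mathfrak{t}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Densities of projected orbital measures]{Existence and Optimal Smoothness of Densities for Projections of Orbital Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
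We study the projection of a uniform random element of an adjoint orbit of a compact Lie group onto the Lie algebra of a closed, connected subgroup, with no assumption on the orbit or the subgroup. We define an integer $\sigma$ by counting roots and prove that the projection has a density if and only if $\sigma\ge1$, that the integral formula of Collins and McSwiggen converges absolutely if and only if $\sigma\ge2$, and that the density has $\sigma-2$ continuous derivatives. This exponent is optimal for all regular orbits and for several families of singular ones, but an example shows that it is not always optimal. As applications, we show that Wright's sufficient condition for a convolution of orbital measures to have a density is necessary in every Lie type, prove a conjecture of Gupta and Hare, and settle a conjecture of Collins and McSwiggen on quantum marginals of bosons and fermions.
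\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many random matrix ensembles arise by choosing a uniform random point on a group orbit and observing only part of it. In the following examples, all matrices are Hermitian, with prescribed spectra and independent Haar-distributed eigenvectors.

\begin{itemize}
\item \textbf{The randomized Horn's problem \cite{Z}:} one observes the spectrum of a sum of such matrices.
\item \textbf{The randomized Schur's problem \cite{CM}:} one observes the diagonal of such a matrix.
\item \textbf{The randomized quantum marginal problem \cite{CDKW}:} the matrix acts on a space of tensors, and one observes the spectra of its partial traces.
\end{itemize}

Collins and McSwiggen \cite{CM} treated these problems together. Let $G$ be a compact, connected Lie group and $H$ a closed, connected subgroup. Take a uniform random element of the adjoint $G$-orbit of $\lambda\in\gog$, project it orthogonally to $\goh$, and let $\nu_\lambda$ be the law of the $H$-orbit of the result, viewed in a Weyl chamber of a Cartan subalgebra $\tot\subset\goh$. The main theorem of \cite{CM} writes the density of $\nu_\lambda$ as a Fourier integral under three hypotheses: $\lambda$ is regular, no root of $\gog$ vanishes on $\tot$, and the weights of $\gog/\goh$ span $\tot$. Under the same hypotheses, \cite[Theorem 3.4]{CM} bounds the smoothness of the density from below. It is explained in \cite[Remark 2.3]{CM} how to extend the formula once a density is known to exist, and that existence is equivalent to $H$ acting locally freely somewhere on the orbit. This leaves three questions. For which $\lambda$ does that happen? When does the integral converge? How smooth is the density?

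Here we show that a single integer $\sigma=\sigma(G,H,\lambda)$, defined in (\ref{eqn:sigma}) by counting roots, governs all three. For arbitrary $G$, $H$ and $\lambda$, the density exists exactly when $\sigma\ge1$, and the integral converges absolutely exactly when $\sigma\ge2$ (Theorem \ref{thm:main}). The density is always of class $C^{\sigma-2}$. This is optimal for every regular $\lambda$, hence throughout the setting of \cite[Theorem 3.4]{CM}. In a sense made precise in Theorem \ref{thm:smooth}, it is also optimal for every $\lambda$ in Horn's and Schur's problems, and for generic spectra with any prescribed multiplicities when $G=\SU(N)$. One would expect it to be optimal always, but this is false: Proposition \ref{prop:example} gives a singular orbit of $\U(11)$ whose density has an extra derivative.

The existence question has been studied most for sums of orbits. Wright \cite{Wr} found a sufficient condition in terms of roots, and solved the problem completely in type $A$. Gupta and Hare \cite{GH} treated the classical Lie algebras by a case analysis. They left one family in type $D_n$ undecided and conjectured that it has no density. For sums of orbits our condition $\sigma\ge1$ is equivalent to Wright's. It follows that his condition is necessary in every type, and that the conjecture of \cite{GH} is true.

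Several ingredients below are borrowed. The sufficiency of $\sigma\ge1$ is a dimension count of the kind used by Wright. The fact that the density, when it exists, is square integrable was proved for sums of orbits by Hare and He \cite{HH}, following a remark of Vergne. The jumps of Duistermaat--Heckman densities of torus actions were computed by Guillemin, Lerman and Sternberg \cite{GLS} and by Paradan \cite{Par}, and Proposition \ref{prop:jump} is a leading-order version of their formulae for $H$. The main difficulty is that these formulae are sums with signs, so they do not by themselves show that a singularity is present. We get around this in two ways: by localizing an $L^2$ estimate on the orbit, and by finding terms that cannot cancel.

\subsection{Quantum marginal problems}
In these problems $G=\SU(V)$, where $V$ is $\C^{n_1}\otimes\cdots\otimes\C^{n_m}$ for distinguishable particles, $\mathrm{Sym}^k\C^n$ for bosons, and $\wedge^k\C^n$ for fermions, and $H$ is the group of single-particle transformations. Christandl, Doran, Kousidis and Walter \cite{CDKW} gave an algorithm for computing $\nu_\lambda$, and Matsumoto and McSwiggen \cite{MM} computed the moments of the marginals. Recently Zhang \cite{Zh} obtained explicit spline formulae for two qubits and for a qubit and a qutrit, with regular $\lambda$.

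For regular $\lambda$, we find the exact order of smoothness in all three cases. For bosons and fermions, the value of the lower bound of \cite{CM} was predicted in \cite[Conjecture 3.8]{CM}. We prove that the prediction is correct with exactly one exception, namely $V=\wedge^2\C^4$.

\subsection{Organization of the paper}
Section \ref{sec:formula} states the main theorem and proves the existence criterion and the integral formula. Section \ref{sec:smooth} treats smoothness and deduces the criterion for absolute convergence. Section \ref{sec:apps} contains the applications, and Section \ref{sec:further} lists what remains open.

\section{Existence and integral formulae for the densities}\label{sec:formula}

\subsection{Projections of orbital measures}
We mostly keep the notation of \cite{CM}. Fix an invariant inner product on $\gog$ and let $\phi:\gog\to\goh$ be the orthogonal projection. Choose Cartan subalgebras $\tot\subset\goh$ and $\tilde\tot\subset\gog$ with $\tot\subset\tilde\tot$, and assume that $r=\dim\tot\ge1$. We regard the roots $\Phi_\goh\subset\tot$ and $\Phi_\gog\subset\tilde\tot$ as real vectors, so that $\ad_\xi$ has eigenvalues $\pm i\ip{\alpha}{\xi}$ on the root plane of $\alpha$. Every root of $\goh$ is the restriction to $\tot$ of a root of $\gog$. After choosing positive roots, write $\rho_\goh,\rho_\gog$ for the Weyl vectors, $W_\goh,W_\gog$ for the Weyl groups, $\tot_+$ for the positive chamber of $\goh$, and
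$$\Delta_\goh(x)=\prod_{\alpha\in\Phi_\goh^+}\ip{\alpha}{x}.$$

Let $\lambda\in\tilde\tot$ be dominant, let $\Orb$ be its orbit, and let $\beta$ be the invariant probability measure on $\Orb$. Then $\nu_\lambda$ is the image of $\phi_*\beta$ under the map that sends an $H$-orbit to its representative in $\tot_+$. Our Fourier transform is $\widehat m(\xi)=\int e^{i\ip{x}{\xi}}m(dx)$. Put
$$F_\lambda(\xi)=\Delta_\goh(i\xi)\,\widehat\beta(\xi),\qquad\xi\in\tot,$$
and let $J_\lambda$ be the compactly supported, $W_\goh$-skew distribution on $\tot$ with Fourier transform $F_\lambda$. Harish-Chandra's formula \cite{HC}, in the form valid for singular orbits \cite{DH}, makes $F_\lambda$ explicit:
\begin{equation}\label{eqn:F}
F_\lambda(\xi)=\frac{\Delta_\goh(i\xi)}{v_\lambda}\lim_{s\to0}\sum_{\mu\in W_\gog\lambda}\frac{e^{i\ip{\mu}{\xi+s\rho_\gog}}}{\prod_{\alpha\in\Phi_\gog,\,\ip{\alpha}{\mu}>0}i\ip{\alpha}{\xi+s\rho_\gog}}.
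\end{equation}
Here $v_\lambda$ is the product of $\ip{\alpha}{\lambda}/\ip{\alpha}{\rho_\gog}$ over the roots with $\ip{\alpha}{\lambda}>0$. The limit is the sum of the constant terms of the Laurent expansions in $s$.

For $y\in\tot$ and $\mu\in W_\gog\lambda$, define
\begin{align*}
c(\mu,y)&=\#\{\alpha\in\Phi_\gog^+\mid\ip{\alpha}{\mu}\ne0,\ \ip{\alpha}{y}\ne0\},\\
a(y)&=\#\{\alpha\in\Phi_\goh^+\mid\ip{\alpha}{y}\ne0\},
\end{align*}
and set
\begin{equation}\label{eqn:sigma}
c(y)=\min_{\mu\in W_\gog\lambda}c(\mu,y),\qquad\sigma=\min_{y\in\tot\setminus\{0\}}\big(c(y)-a(y)\big).
\end{equation}
These numbers depend only on which roots vanish on $\lambda$ and on $y$, so computing $\sigma$ is a finite problem. We call a function on $\tot$ \emph{piecewise polynomial} if it is a polynomial on each chamber of a finite arrangement of affine hyperplanes, which we call its \emph{walls}.

\begin{thm}\label{thm:main}
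Let $G$, $H$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item If $\sigma\le0$, then the support of $\nu_\lambda$ has Lebesgue measure zero in $\tot_+$.
\item If $\sigma\ge1$, then $J_\lambda$ is a piecewise polynomial function, and $\nu_\lambda$ has the density
\begin{equation}\label{eqn:main}
p_\lambda(x)=\frac{\Delta_\goh(x)}{\Delta_\goh(\rho_\goh)}J_\lambda(x)=\frac{\Delta_\goh(x)}{(2\pi)^r\Delta_\goh(\rho_\goh)}\int_\tot F_\lambda(\xi)\,e^{-i\ip{x}{\xi}}\,d\xi .
\end{equation}
The second equality holds off the walls if the integral is read as the limit, as $\varepsilon\to0$, of the integral with the extra factor $e^{-\varepsilon|\xi|^2}$.
\item The integral in (\ref{eqn:main}) converges absolutely if and only if $\sigma\ge2$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:regular}
If $\lambda$ is regular, then $c(\mu,y)$ does not depend on $\mu$, and $c(y)-a(y)$ counts the pairs of opposite weights of $\gog/\goh$ that do not vanish on $y$. Thus $\sigma\ge1$ becomes the spanning hypothesis of \cite[Theorem 2.1]{CM}, and $\sigma-2$ is the number $\ell$ of \cite[Theorem 3.4]{CM}. If in addition no root of $\gog$ vanishes on $\tot$, then (\ref{eqn:main}) is the formula of \cite{CM}.
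\end{remark}

We prove the first two parts in Section \ref{sec:criterion} and the third in Section \ref{sec:convergence}.

\subsection{Height functions on the orbit}\label{sec:height}
We first recall some standard facts; see \cite{DKV}. For $y\in\tot$, write $G_y,H_y$ for the centralizers of $y$. They are connected, and $\dim H/H_y=2a(y)$. The critical set of the function $f_y(X)=\ip{X}{y}$ on $\Orb$ is $\Orb^y=\Orb\cap\gog_y$. Its components are the orbits $Z=G_y\cdot\mu$ with $\mu\in W_\gog\lambda$, and $f_y$ has a constant value $b_Z$ on each of them. The normal space to $Z$ at $\mu$ is the sum of the root planes counted by $c_Z:=c(\mu,y)$, so $Z$ has codimension $2c_Z$. On the plane of $\alpha$, the Hessian of $f_y$ is $-\ip{\alpha}{y}/\ip{\alpha}{\mu}$ times the metric. Put
$$e_Z=\prod_{\alpha\in\Phi_\gog,\ \ip{\alpha}{\mu}>0,\ \ip{\alpha}{y}\ne0}\ip{\alpha}{y}.$$
The Hessian has an even number $2n_+$ of positive eigenvalues and an even number of negative ones, and the sign of $e_Z$ is $(-1)^{n_+}$.

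For smooth $u$, the method of stationary phase \cite[Theorem 7.7.6]{Hor} gives, as $t\to+\infty$,
\begin{equation}\label{eqn:sp}
\int_\Orb u\,e^{itf_y}\,d\beta=\sum_Z(it)^{-c_Z}e^{itb_Z}\Big(\frac1{e_Z}\int_Zu\,dm_Z+O(t^{-1})\Big).
\end{equation}
Here $m_Z$ is the Liouville measure of the $G_y$-orbit $Z$, multiplied by a positive constant depending only on $\lambda$ and $\dim Z$. Only components that meet the support of $u$ need be included. The error is uniform when $u$ varies in a bounded subset of $C^\infty(\Orb)$ and $y$ varies in a compact set on which $G_y$ is constant.

For $X\in\Orb$, $\zeta\in\gog$ and $\xi\in\goh$ we have $\ip{[\zeta,X]}{\xi}=\ip{\zeta}{[X,\xi]}$. Hence the image of the differential of $\phi:\Orb\to\goh$ at $X$ is the orthogonal complement of the stabilizer of $X$ in $\goh$. The same holds for $\phi:Z\to\goh_y$ and the stabilizer in $\goh_y$.

Since $\phi$ is analytic and $\Orb$ is connected, $\phi$ is a submersion either almost everywhere or nowhere. In the first case $\phi_*\beta$ is absolutely continuous. In the second case $\phi(\Orb)$ is a null set, by Sard's theorem. By the Weyl integration formula, $\nu_\lambda$ is accordingly either absolutely continuous or supported on a null set.

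\subsection{The existence criterion}\label{sec:criterion}
The following lemma is essentially known; compare \cite{Heck,CDKW,HH}.

\begin{lem}\label{lem:L2}
Suppose that $\nu_\lambda$ has a density $p_\lambda$. Then $J_\lambda$ is a piecewise polynomial function, $p_\lambda=\Delta_\goh J_\lambda/\Delta_\goh(\rho_\goh)$ on $\tot_+$, and $\phi_*\beta$ has a density in $L^2(\goh)$.
\end{lem}

\begin{proof}
Let $\tau$ be the image of $\beta$ under the orthogonal projection to $\tot$, so that $J_\lambda=\Delta_\goh(-\partial)\tau$. By the Duistermaat--Heckman theorem \cite{DH}, $\tau$ has a polynomial density on each chamber of a finite hyperplane arrangement. The derivative principle \cite{Heck,CDKW} states that $J_\lambda=\Delta_\goh(\rho_\goh)\Delta_\goh^{-1}\nu_\lambda$ on the interior of $\tot_+$. Hence $p_\lambda/\Delta_\goh$ is piecewise polynomial with bounded support, and in particular it is bounded.

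Decomposing $\phi_*\beta$ into $H$-orbits and applying Harish-Chandra's formula for $H$, we get
$$F_\lambda(\xi)=\Delta_\goh(\rho_\goh)\int_{\tot_+}\sum_{w\in W_\goh}\det(w)\,e^{i\ip{wx}{\xi}}\,\frac{p_\lambda(x)}{\Delta_\goh(x)}\,dx.$$
Thus $J_\lambda$ is the skew extension of $\Delta_\goh(\rho_\goh)p_\lambda/\Delta_\goh$, with no additional part on the walls. Finally, by the Weyl integration formula, the density $q$ of $\phi_*\beta$ satisfies $p_\lambda=\kappa\Delta_\goh^2q$ on $\tot_+$ for a constant $\kappa>0$. Therefore $\int_\goh q^2=\kappa^{-1}\int_{\tot_+}(p_\lambda/\Delta_\goh)^2<\infty$.
\end{proof}

The next lemma is the key step. Call a nonzero vector $y$ in a subspace $S\subset\tot$ \emph{generic} if every root of $\gog$ orthogonal to $y$ is orthogonal to $S$. The terms in (\ref{eqn:sp}) can cancel when $u=1$. However, square integrability is inherited by every smaller positive measure, and this lets us look at one component at a time.

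\begin{lem}\label{lem:key}
Suppose that $\nu_\lambda$ has a density. If $S\subset\tot$ is a subspace of dimension $d\ge1$ and $y\in S$ is generic, then $2\big(c(\mu,y)-a(y)\big)>d$ for all $\mu\in W_\gog\lambda$.
\end{lem}

\begin{proof}
Let $Z$ be the component of $\Orb^y$ containing $\mu$. Choose a smooth function $0\le u\le1$ with $u(\mu)>0$ whose support meets no other component. Let $I$ be the Fourier transform on $\goh$ of $\phi_*(u\beta)$. Since $0\le\phi_*(u\beta)\le\phi_*\beta$, Lemma \ref{lem:L2} and Plancherel's theorem give $I\in L^2(\goh)$.

Let $U$ be a compact neighborhood of $y/|y|$ in the unit sphere of $S$ that consists of generic vectors. For $h\in H$, $y'\in U$ and $\eta\in\tot\cap S^\perp$,
$$I\big(\Ad_h(ty'+\eta)\big)=\int_\Orb u(\Ad_hX)\,e^{i\ip{X}{\eta}}\,e^{itf_{y'}(X)}\,\beta(dX).$$
Suppose that $h$ is close to the identity and $|\eta|\le\delta$, with $\delta$ small. Then the support of the amplitude $u(\Ad_hX)e^{i\ip{X}{\eta}}$ meets no component other than $Z$, and its integral over $Z$ is bounded away from zero. By (\ref{eqn:sp}), the absolute value of the expression above is at least $Ct^{-c_Z}$ for $t\ge t_0$, with constants $C>0$ and $t_0$ independent of $h,y',\eta$. Enlarging $t_0$, we also have $|\Delta_\goh(ty'+\eta)|\ge C't^{a(y)}|\Delta_y(\eta)|$ with $C'>0$, where
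\begin{equation}\label{eqn:Deltay}
\Delta_y(\eta)=\prod_{\alpha\in\Phi_\goh^+,\ \ip{\alpha}{y}=0}\ip{\alpha}{\eta}.
\end{equation}
The roots in this product lie in $S^\perp$, so $\Delta_y$ is not identically zero on $\tot\cap S^\perp$. Using the Weyl integration formula and polar coordinates on $S$, we obtain
$$\infty>\int_H\int_\tot\Delta_\goh(\xi)^2\,|I(\Ad_h\xi)|^2\,d\xi\,dh\ge C''\int_{t_0}^\infty t^{2a(y)-2c_Z+d-1}\,dt$$
with $C''>0$. Hence $2a(y)-2c_Z+d<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
If $\nu_\lambda$ has a density, then Lemma \ref{lem:key} with $S=\R y$ gives $c(y)>a(y)$ for all $y\ne0$, so $\sigma\ge1$. Together with the dichotomy at the end of Section \ref{sec:height}, this proves (1).

Now let $\sigma\ge1$. A point of $\Orb$ with nonzero stabilizer in $\goh$ lies in $H\cdot Z$ for some nonzero $y\in\tot$ and some component $Z$ of $\Orb^y$. Only finitely many pairs $(H_y,Z)$ occur. The set $H\cdot Z$ is a smooth image of the manifold $H\times_{H_y}Z$, whose dimension is $2a(y)+\dim\Orb-2c_Z<\dim\Orb$. So $\phi$ is a submersion almost everywhere, and $\nu_\lambda$ has a density. Lemma \ref{lem:L2} gives the first equality in (\ref{eqn:main}). The second is Fourier inversion at a point of continuity of $J_\lambda$.
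\end{proof}

\section{Smoothness of the densities}\label{sec:smooth}

By (\ref{eqn:main}), $p_\lambda$ and $J_\lambda$ are equally smooth in the interior of $\tot_+$. We state the general result for $J_\lambda$, which also records the behavior at the boundary of the chamber. Membership in $C^k$ is understood after modification on the walls, and membership in $C^{-1}$ imposes no condition.

\begin{thm}\label{thm:smooth}
Suppose that $\sigma\ge1$. Then $J_\lambda\in C^{\sigma-2}(\tot)$, and hence $p_\lambda\in C^{\sigma-2}(\tot_+)$. Moreover, $J_\lambda\notin C^{\sigma-1}(\tot)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\lambda$ is regular. In this case $p_\lambda$ is not of class $C^{\sigma-1}$ on the interior of $\tot_+$.
\item[(b)] $\tot$ projects onto a Cartan subalgebra of every simple ideal of $\gog$. This includes Horn's and Schur's problems, for all $\lambda$.
\item[(c)] $G=\U(N)$ or $\SU(N)$, and the distinct eigenvalues of $\lambda$ avoid a certain finite set of hyperplanes, which depends on $H$ and on their multiplicities. No $\lambda$ with exactly two distinct eigenvalues is excluded.
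\item[(d)] $\sigma=1$.
\end{enumerate}
\end{thm}

\subsection{Jumps across walls}
Estimating the integral of $|\xi|^k|F_\lambda(\xi)|$, as is done in \cite{CM} for regular $\lambda$, is not necessary. For a piecewise polynomial function it is enough to examine the Fourier transform along lines.

\begin{lem}\label{lem:pp}
Let $g$ be a compactly supported, piecewise polynomial function on $\tot$, and suppose that $g\in C^{k-1}$ for some $k\ge0$. For a unit vector $y$ and $b\in\R$, let $j_{y,b}$ be the jump of $\partial_y^kg$ across the hyperplane $\ip{x}{y}=b$, regarded as a measure on that hyperplane. Then for each $\eta\in\tot$, as $t\to+\infty$,
\begin{equation}\label{eqn:pp}
(-it)^{k+1}\,\widehat g(ty+\eta)=\sum_be^{itb}\,\widehat{j_{y,b}}(\eta)+o(1).
\end{equation}
Moreover, $g\in C^k$ if and only if all $j_{y,b}$ vanish, and this holds if and only if $\widehat g(ty+\eta)=o(t^{-k-1})$ for all $y\ne0$ and all $\eta$.
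\end{lem}

\begin{proof}
The distribution $\partial_y^kg$ is a piecewise polynomial function. So $\partial_y^{k+1}g$ is the sum of an integrable function and of measures with integrable densities on the walls. On the walls normal to $y$, these measures are the $j_{y,b}$. By the Riemann--Lebesgue lemma, the Fourier transforms of all the other terms tend to zero along $ty+\eta$. This gives (\ref{eqn:pp}). A finite sum $\sum_b\gamma_be^{itb}$ tends to zero only if every $\gamma_b$ is zero, which gives the last equivalence.

If $g\in C^k$, the jumps vanish. Conversely, suppose that they vanish. Then the polynomials on two adjacent chambers agree to order $k$ along the common wall. Any two chambers whose closures contain a point $x$ are joined by a sequence of adjacent chambers, crossing only walls through $x$. So all the pieces meeting at $x$ have the same $k$-jet there, and $g\in C^k$.
\end{proof}

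Call $y\ne0$ \emph{minimal} if $c(y)-a(y)=\sigma$, and call a component $Z$ of $\Orb^y$ \emph{largest} if $c_Z=c(y)$. Define an $H_y$-invariant signed measure on $\goh_y$ by
$$m_{y,b}=\sum_{Z\text{ largest},\ b_Z=b}e_Z^{-1}\,\phi_*m_Z.$$

\begin{prop}\label{prop:jump}
Suppose that $\sigma\ge1$. Then $J_\lambda\in C^{\sigma-2}$. If $y$ is minimal, then $\partial_y^{\sigma-1}J_\lambda$ has a nonzero jump across the hyperplane $\ip{x}{y}=b$ if and only if $m_{y,b}\ne0$. Finally, $J_\lambda\in C^{\sigma-1}$ if and only if $m_{y,b}=0$ for all minimal $y$ and all $b$.
\end{prop}

\begin{proof}
Apply (\ref{eqn:sp}) with $u(X)=e^{i\ip{X}{\eta}}$ and multiply by $\Delta_\goh(i(ty+\eta))$. With $\Delta_y$ as in (\ref{eqn:Deltay}) and a constant $C_y\ne0$, we obtain
$$F_\lambda(ty+\eta)=C_y\,t^{a(y)-c(y)}\Big(\Delta_y(\eta)\sum_be^{itb}\,\widehat{m_{y,b}}(\eta)+O(t^{-1})\Big).$$
This is $O(t^{-\sigma})$ for every $y\ne0$, so Lemma \ref{lem:pp} and induction on $k$ give $J_\lambda\in C^{\sigma-2}$.

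Now compare with (\ref{eqn:pp}) for $k=\sigma-1$ and $|y|=1$. If $y$ is not minimal, then $j_{y,b}=0$. If $y$ is minimal, then $\widehat{j_{y,b}}$ is a nonzero multiple of $\Delta_y\,\widehat{m_{y,b}}$ on $\tot$. The polynomial $\Delta_y$ is nonzero, and the Fourier transform of an $H_y$-invariant measure is determined by its restriction to $\tot$. So $j_{y,b}=0$ if and only if $m_{y,b}=0$.
\end{proof}

\subsection{Optimality}
To finish the proof of Theorem \ref{thm:smooth}, we fix a minimal $y$ and show in each case that some $m_{y,b}$ is nonzero.

\begin{proof}[Proof of Theorem \ref{thm:smooth}(a)]
When $\lambda$ is regular, every component is largest. Let $b=\max f_y$. By the formula for the Hessian, if $f_y(\mu)=b$ with $\mu\in W_\gog\lambda$, then $y$ lies in the closure of the chamber containing $\mu$. These chambers form a single orbit of the Weyl group of $G_y$. So only one component has $b_Z=b$, and $m_{y,b}\ne0$.

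The hyperplane $\ip{x}{y}=b$ is not a root hyperplane of $\goh$. Indeed, if $y$ is proportional to a root of $\goh$, then it is conjugate to $-y$, so the range of $f_y$ is symmetric. As $c(y)\ge1$, the function $f_y$ is not constant, and therefore $b>0$. Hence the jump is nonzero at some point where $\Delta_\goh\ne0$. Since $J_\lambda$ is skew, we may move this point into the interior of $\tot_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(b)]
Up to a central translation, $\Orb$ is a product of orbits $\Orb_j$ in the simple ideals $\gog_j$. The largest components of $\Orb^y$ are the products of largest components $Z_j$ of the sets $\Orb_j^y$. So, up to a nowhere vanishing factor,
$$\sum_b\widehat{m_{y,b}}(\eta)=\prod_j\sum_{Z_j}e_{Z_j}^{-1}\,\widehat{m_{Z_j}}(\eta),\qquad\eta\in\tot.$$
For each $j$ the components $Z_j$ are disjoint, so $\sum e_{Z_j}^{-1}m_{Z_j}$ is a nonzero invariant measure on $\gog_j\cap\gog_y$. Its Fourier transform does not vanish identically on the Cartan subalgebra $\gog_j\cap\tilde\tot$, onto which $\tot$ projects. The right-hand side is thus a product of nonzero analytic functions on $\tot$, and it is nonzero.
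\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(c)]
The vector $y$ can be chosen to depend only on $H$ and the multiplicities of $\lambda$. Let $y_i$ and $\lambda_j$ be the distinct eigenvalues of $y$ and $\lambda$. Components of $\Orb^y$ correspond to nonnegative integer matrices $A$ whose row and column sums are the multiplicities of the $y_i$ and the $\lambda_j$. Here $A_{ij}$ is the multiplicity of $\lambda_j$ on the $y_i$-eigenspace. The largest components correspond to the minimizers of $\sum A_{ij}^2$. Up to an affine normalization,
$$b_Z=\sum_js_j(A)\lambda_j,\qquad\text{where }s_j(A)=\sum_iy_iA_{ij}.$$

Choose a minimizer $A$ for which the vector $s(A)$ is lexicographically greatest. We claim that $s(A')\ne s(A)$ for every other minimizer $A'$. The matrix $A'-A$ is nonzero and has zero row and column sums. So there is a simple cycle, in the bipartite graph of rows and columns, along which its entries are alternately positive and negative. Let $B$ be the matrix with entries $\pm1$ of these signs on the cycle and $0$ elsewhere. The matrices $A+B$ and $A'-B$ lie entrywise between $A$ and $A'$, and their sum is $A+A'$. By convexity, both are minimizers. A nonzero column of $B$ contains exactly one $1$ and one $-1$, so $s(B)\ne0$. If $s(A')=s(A)$, then both vectors $s(A)\pm s(B)$ are attained by minimizers, contrary to the choice of $A$. This proves the claim.

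Each difference $s(A)-s(A')$ is therefore a nonzero vector, and its coordinates sum to zero. Suppose that $(\lambda_j)$ is orthogonal to none of these differences, which is automatic if there are only two distinct eigenvalues. Then the component of $A$ is the only largest component at its level $b$, and $m_{y,b}\ne0$.
\end{proof}

For the last case we use Kirwan's theorem that the fibers of the moment map of a compact, connected group acting on a compact, connected symplectic manifold are connected \cite{Kir,LMTW}. It applies to $\phi:\Orb\to\goh$. The second step below is the symplectic cross-section construction \cite{GS}, carried out by hand.

\begin{proof}[Proof of Theorem \ref{thm:smooth}(d)]
Let $Z$ be a largest component, so that $c_Z=a(y)+1$, and put $b=b_Z$.

\emph{Step 1: $\phi(Z)$ has nonempty interior in the hyperplane $\{x\in\goh_y\mid\ip{x}{y}=b\}$.} Suppose that the stabilizer of $X\in Z$ in $\goh_y$ is larger than $\R y$. After conjugation by $H_y$, the point $X$ is fixed by a plane $S\subset\tot$ containing $y$. It then lies in a component $Z'\subset Z$ of $\Orb^{y'}$, with $y'$ generic in $S$. Lemma \ref{lem:key} with $d=2$ gives $c_{Z'}\ge a(y')+2$, so
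$$\dim\big(H_y\times_{H_{y'}}Z'\big)=2a(y')-2a(y)+\dim\Orb-2c_{Z'}\le\dim Z-2.$$
Only finitely many pairs $(H_{y'},Z')$ occur. Hence almost every point of $Z$ has stabilizer $\R y$, and at such a point $\phi$ is a submersion from $Z$ to the hyperplane.

Since $\phi(Z)$ is $H_y$-invariant, $\phi(Z)\cap\tot$ has nonempty interior in $\{x\in\tot\mid\ip{x}{y}=b\}$. So we can choose $x\in\phi(Z)\cap\tot$ at which the only vanishing roots of $\goh$ are those that vanish on this whole hyperplane. Let $\gol$ be the centralizer of $x$ in $\goh$. There are two cases:
\begin{enumerate}
\item[(i)] $\gol=\tot$;
\item[(ii)] $b=0$, $y$ is proportional to a root $\alpha$ of $\goh$, and $\gol=\tot+\mathfrak{k}$, where $\mathfrak{k}\cong\mathfrak{su}(2)$ is the subalgebra attached to $\alpha$.
\end{enumerate}
We show that $e_{Z'}$ has the same sign for all largest components $Z'$ with $x\in\phi(Z')$. This implies that $m_{y,b}$ is nonzero near $x$.

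\emph{Step 2: splitting the Hessian.} Let $X\in Z'$ with $\phi(X)=x$, and let $\gol^\perp$ be the orthogonal complement of $\gol$ in $\goh$. The map $\zeta\mapsto\phi([\zeta,X])=[\zeta,x]$ is invertible on $\gol^\perp$. So $Y=\Orb\cap\phi^{-1}(\gol)$ is a submanifold near $X$, and $T_X\Orb=T_XY\oplus[\gol^\perp,X]$. For $\zeta\in\gol^\perp$ and $v\in T_X\Orb$, the Hessian $Q$ of $f_y$ at $X$ satisfies
$$Q([\zeta,X],v)=\ip{[\zeta,v]}{y}=\ip{\phi(v)}{[y,\zeta]}.$$
Since $[y,\zeta]\in\gol^\perp$, the two summands are $Q$-orthogonal. On the second summand, $Q$ is the form $-\ip{[x,\zeta]}{[y,\zeta]}$. This form depends only on $x$ and $y$, has even indices, and has rank $2a(y)$ in case (i) and $2a(y)-2$ in case (ii). The form $Q$ has rank $2a(y)+2$ and even indices. So $Q|_{T_XY}$ has even indices, and its rank is $2$ in case (i) and $4$ in case (ii).

\emph{Step 3: case (i).} Here $Q|_{T_XY}$ is semidefinite. The transversality argument of Step 2, applied to $\phi:Z'\to\goh_y$, shows that near $X$ the set $Z'\cap Y$ is a submanifold of $Z'$ of codimension $2|\Phi^+_\goh|-2a(y)$. It therefore has codimension $2$ in $Y$. It consists of critical points of $f_y$, and $Q$ is definite on its normal plane in $Y$. By the Morse--Bott lemma, $f_y\ne b$ on $Y\setminus Z'$ near $X$. Thus $Z'\cap\phi^{-1}(x)$ is open, as well as closed, in the fiber $\Orb\cap\phi^{-1}(x)$. By Kirwan's theorem it is the whole fiber. Hence $Z'=Z$.

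\emph{Step 4: case (ii).} The subgroup $K$ with Lie algebra $\mathfrak{k}$ preserves $Y$ and fixes $x$, so $f_y$ vanishes on the orbit $K\cdot X\subset Y$. If $K$ does not fix $X$, then $[\mathfrak{k},X]\cong\mathfrak{k}/\R y$ is a plane on which $Q$ vanishes. This plane meets the kernel of $Q$ trivially, because that kernel is annihilated by $\ad_y$. If $K$ fixes $X$, then an element of $K$ that sends $y$ to $-y$ carries $Q|_{T_XY}$ to its negative. Either way $Q|_{T_XY}$ is indefinite, so both of its indices equal $2$. The positive index of $Q$, and with it the sign of $e_{Z'}$, therefore depends only on $x$ and $y$.
\end{proof}

\subsection{An exceptional orbit}
The last assertion of Theorem \ref{thm:smooth} does not hold for all $\lambda$.

\begin{prop}\label{prop:example}
Let $G=\U(11)$, let $\lambda$ have eigenvalues $1,0,-1$ with multiplicities $5,1,5$, and let $H$ be the circle generated by
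$$y=(2,2,2,-2,-2,-2,0,4,4,-1,-1).$$
Then $\sigma=28$, but $J_\lambda\in C^{27}$.
\end{prop}

\begin{proof}
The orbit has dimension $2\cdot35$. Half the dimension of the component through $\mu$ is the number of pairs of coordinates where $y$ has equal entries and $\mu$ has different entries. This number is at most $3+2+1+1=7$, and it equals $7$ for exactly four components $Z_{u,s}$, with $u=\pm2$ and $s=\pm1$. On $Z_{u,s}$, the entries of $\mu$ are $\{1,0,-1\}$ where $y=u$, they are $\{1,-1,-s\}$ where $y=-u$, the entry is $s$ where $y=0$, and they are $\{1,-1\}$ where $y=4$ and where $y=-1$. Thus $\sigma=35-7=28$, and $Z_{u,s}$ lies at level $us$.

The components $Z_{u,s}$ and $Z_{-u,-s}$ are exchanged by changing the signs of both $\mu$ and $y$ in the first seven coordinates and then reordering. In particular they have the same Liouville volume. The number $e_Z$ is the product of $y_p-y_q$ over the pairs with $\mu_p>\mu_q$ and $y_p\ne y_q$. The pairs within the first seven coordinates contribute equally for the two components, by the symmetry just described. So do the pairs within the last four. For $v\in\{4,-1\}$, the pairs consisting of a coordinate where $y=v$ and one of the first seven contribute
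$$\prod_{p\le7,\ \mu_p<1}(v-y_p)\prod_{p\le7,\ \mu_p>-1}(y_p-v)=(v-u)\prod_{p\le7}(v-y_p).$$
Therefore
$$\frac{e_{Z_{2,s}}}{e_{Z_{-2,-s}}}=\frac{(4-2)(-1-2)}{(4+2)(-1+2)}=-1.$$
Since $\goh=\R y$, each $\phi_*m_Z$ is a point mass at level $b_Z$. Hence all $m_{y,b}$ vanish, and Proposition \ref{prop:jump} gives $J_\lambda\in C^{27}$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:smooth}(c), a generic $\lambda$ with the same multiplicities has $J_\lambda\notin C^{27}$. So no formula depending only on which roots vanish on $\lambda$ can give the exact smoothness in general. The exact smoothness can still be read off from (\ref{eqn:F}), which writes $F_\lambda(ty+\eta)$ as a sum of exponentials times rational functions of $t$. If $\sigma\ge1$ and $\sigma^*$ is the largest integer such that $F_\lambda(ty+\eta)=O(t^{-\sigma^*})$ for all $y\ne0$ and all $\eta$, then Lemma \ref{lem:pp} shows that $J_\lambda\in C^{\sigma^*-2}\setminus C^{\sigma^*-1}$.
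\end{remark}

\subsection{Absolute convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $F_\lambda$ is integrable, then $J_\lambda$ is a continuous function. So is $\Delta_\goh J_\lambda$, and the derivative principle shows that $\nu_\lambda$ is absolutely continuous on the interior of $\tot_+$. It gives that interior positive mass, because $J_\lambda$ is skew and nonzero. By part (1) we have $\sigma\ge1$, and by Theorem \ref{thm:smooth}(d) we have $\sigma\ne1$.

Conversely, let $\sigma\ge2$. Then $J_\lambda$ is continuous, so each of its first derivatives is a compactly supported, piecewise polynomial function. Such a function is a finite sum of polynomials times indicator functions of simplices. On a neighborhood of a simplex, take a smooth partition of unity such that each piece is supported where one barycentric coordinate is positive. This reduces each term to a sum of functions of the form $\chi\mathbf{1}_{\R_+^r}$ in suitable affine coordinates, with $\chi\in C_c^\infty$. Integrating by parts at most once in each variable bounds the Fourier transform of such a function by $C\prod_j(1+|\xi_j|)^{-1}$. It follows that $|\xi|F_\lambda(\xi)\in L^s(\tot)$ for every $s>1$. The function $|\xi|^{-1}\mathbf{1}_{|\xi|>1}$ lies in $L^{s'}(\tot)$ for $s'>r$, and $F_\lambda$ is continuous. H\"older's inequality now gives $F_\lambda\in L^1(\tot)$.
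\end{proof}

\section{Sums of orbits and quantum marginals}\label{sec:apps}

\subsection{Sums of orbits}
Let $K$ be a compact, connected, simple Lie group with root system $\Phi$ and Weyl group $W$. Let $\lambda_1,\dots,\lambda_L$ lie in a Cartan subalgebra, with orbital measures $\beta_1,\dots,\beta_L$. Write $\Phi_x$ for the set of roots vanishing on $x$. Take $G=K^L$, with $H$ the diagonal subgroup. Then $\phi_*\beta$ is a dilate of $\beta_1*\cdots*\beta_L$, and inclusion--exclusion gives
\begin{equation}\label{eqn:wright}
2\big(c(y)-a(y)\big)=(L-1)\big(|\Phi|-|\Phi_y|\big)-\sum_{j=1}^L\Big(|\Phi_{\lambda_j}|-\min_{w\in W}|\Phi_{\lambda_j}\cap w\Phi_y|\Big).
\end{equation}
Wright \cite[Theorem 1.3]{Wr} (see also \cite[Theorem 2]{GH}) proved that the convolution is absolutely continuous if the right-hand side is positive whenever $\Phi_y$ has corank one. Theorem \ref{thm:main}(1) supplies the converse, and Theorem \ref{thm:smooth}(b) gives the smoothness.

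\begin{cor}
In every Lie type, $\beta_1*\cdots*\beta_L$ is absolutely continuous if and only if Wright's condition holds. In that case $J_\lambda\in C^{\sigma-2}\setminus C^{\sigma-1}$, where $2\sigma$ is the minimum of (\ref{eqn:wright}) over $y\ne0$.
\end{cor}

The next statement was proved in \cite{GH} for $n=4,5$ and conjectured there for $n\ge6$. In the terminology of that paper, it concerns pairs of type $(\SU(n),\SU(n-1))$ in $D_n$.

\begin{cor}
Let $K=\mathrm{SO}(2n)$ with $n\ge4$. Suppose that all $n$ coordinates of $\lambda_1$ have the same nonzero absolute value, and that exactly $n-1$ coordinates of $\lambda_2$ have the same nonzero absolute value. Then $\beta_1*\beta_2$ is singular.
\end{cor}

\begin{proof}
Let $y\in\{\pm1\}^n$. Up to sign, the roots that do not vanish on $y$ are $y_ie_i+y_je_j$ with $i<j$, so $a(y)=\binom n2$. Choose $y$ so that its signs agree with those of $\lambda_1$ in exactly $\lfloor n/2\rfloor$ places. Then $\lfloor n^2/4\rfloor$ of these roots vanish on $\lambda_1$. The Weyl group can change the signs of the $n-1$ distinguished coordinates of $\lambda_2$ arbitrarily, by compensating in the remaining coordinate. So $\lfloor(n-1)^2/4\rfloor$ of these roots vanish on a suitable conjugate of $\lambda_2$. Hence
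$$c(y)\le2\binom n2-\lfloor n^2/4\rfloor-\lfloor(n-1)^2/4\rfloor=\binom n2=a(y),$$
and $\sigma\le0$.
\end{proof}

\subsection{Distinguishable particles}
From now on $G=\SU(V)$. The map $\phi$ agrees with the map to the single-particle marginals up to an affine change of variables, which does not affect smoothness. An element $y\in\tot$ is diagonal in the standard basis of $V$. Let $D(y)$ be the number of unordered pairs of basis vectors on which it has different eigenvalues. For regular $\lambda$,
$$\sigma=\min_{y\ne0}\big(D(y)-a(y)\big).$$
By Theorem \ref{thm:smooth}(a), \emph{the density $p_\lambda$ then has exactly $\sigma-2$ continuous derivatives}, so it remains only to compute this minimum. We identify the Cartan subalgebra of $\mathfrak{su}(n)$ with $\R^n$ modulo constant vectors. There $a(y)$ is the number of pairs $i<j$ with $y_i\ne y_j$, which is at least $n-1$ for $y\ne0$.

\begin{prop}
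Let $V=\C^{n_1}\otimes\cdots\otimes\C^{n_m}$, with $m\ge2$ and all $n_j\ge2$. Put $N=\dim V$ and $n=\max n_j$. For regular $\lambda$, we have $\sigma=(n-1)(N^2/n^2-1)$.
\end{prop}

For $m=2$, this shows that the bound of \cite[Corollary 3.7]{CM} is exact.

\begin{proof}
Suppose that the $j$th component $y'$ of $y$ is nonzero. Write $V=\C^{n_j}\otimes V'$, $y=(y',y'')$ and $R=\dim V'$. Let $E(\delta)$ be the number of ordered pairs $(p,q)$ with $y'_p-y'_q=\delta$. Then $E(0)=n_j^2-2a(y')$, and the strict Cauchy--Schwarz inequality gives $E(\delta)\le E(0)-1$ for $\delta\ne0$. The number $2D(y)$ is the sum of $n_j^2-E(\delta)$ over the $R^2$ differences $\delta$ of eigenvalues of $y''$ on $V'$. At least $2a(y'')$ of these differences are nonzero. Hence $D(y)\ge R^2a(y')+a(y'')$, and
$$D(y)-a(y)\ge(R^2-1)\,a(y')\ge(n_j-1)(N^2/n_j^2-1).$$
Equality holds for $y=(e_1,0)$. The right-hand side is decreasing in $n_j\ge2$.
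\end{proof}

\begin{remark}
Singular spectra can be handled in the same way. For pure states of $m\ge2$ qubits, $c(y)$ is $2^m$ minus the largest multiplicity of an eigenvalue of $y$. If $y$ has $j$ nonzero components, then $a(y)=j$. By Erd\H{o}s's theorem \cite{Er}, that multiplicity is at most $2^{m-j}\binom{j}{\lfloor j/2\rfloor}$, with equality when those components are equal. The least value of $c(y)-a(y)$ is thus $2^{m-1}-1$ for $j=1$ and $2^{m-1}-2$ for $j=2$. For $j\ge3$ it is at least $5\cdot2^{m-3}-m\ge2^{m-1}-2$. So $\sigma=2^{m-1}-2$. A density exists exactly when $m\ge3$, and by Theorem \ref{thm:smooth}(c), $J_\lambda$ then has exactly $2^{m-1}-4$ continuous derivatives.
\end{remark}

\subsection{Bosons}
For bosons and fermions, \cite[Conjecture 3.8]{CM} asserts that $D(y)-a(y)$ is smallest at $y=e_1$. For bosons this is true.

\begin{thm}
Let $V=\mathrm{Sym}^k\C^n$ with $n,k\ge2$, and put $d_j=\binom{n+j-2}{j}$. For regular $\lambda$,
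$$\sigma=D(e_1)-a(e_1)=\sum_{0\le i<j\le k}d_id_j-(n-1).$$
\end{thm}

\begin{proof}
The basis is indexed by multi-indices $\gamma$ with $|\gamma|=k$, and the eigenvalues of $y$ are $\gamma\cdot y$. There are $d_j$ multi-indices with $\gamma_1=k-j$, which gives the value of $D(e_1)$.

Given $y\ne0$, we may assume that $y_1\ne y_2$. As in the chain method for the Littlewood--Offord problem, divide the multi-indices into \emph{strings} on which $\gamma_3,\dots,\gamma_n$ are constant. The map $\gamma\mapsto\gamma\cdot y$ is injective on each string. So two strings $s,s'$ have at most $\min(|s|,|s'|)$ values in common, and we call the shortfall their \emph{deficit}. For $y=e_1$, a string $s$ takes the values $0,\dots,|s|-1$, and all deficits vanish. Therefore $D(y)-D(e_1)$ is the sum of the deficits of all pairs of distinct strings.

If $3\le i<j$ and $y_i\ne y_j$, the strings $\{ke_i\}$ and $\{ke_j\}$ have deficit $1$. If $i\ge3$ and $y_i\notin\{y_1,y_2\}$, so do the strings $\{ke_i\}$ and $\{(k-1)e_i+e_1,(k-1)e_i+e_2\}$. The number of pairs of strings just listed is $a(y)-(n-1)$. Hence $D(y)-D(e_1)\ge a(y)-a(e_1)$.
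\end{proof}

\subsection{Fermions}
As in \cite{CM}, we exclude the trivial cases by assuming $2\le k\le n-2$.

\begin{thm}
Let $V=\wedge^k\C^n$ and let $\lambda$ be regular. If $(n,k)\ne(4,2)$, then
$$\sigma=D(e_1)-a(e_1)=\binom{n-1}{k}\binom{n-1}{k-1}-(n-1).$$
If $(n,k)=(4,2)$, then $\sigma=5$, whereas $D(e_1)-a(e_1)=6$.
\end{thm}

In particular, for $\wedge^2\C^4$ the density is of class $C^3$ and not, as the conjecture predicted, of class $C^4$.

\begin{proof}
The basis is indexed by the $k$-subsets of $\{1,\dots,n\}$, and the eigenvalues of $y$ are the subset sums. By taking complements we may assume that $k\le n/2$. If $n-1$ coordinates of $y\ne0$ are equal, then $D(y)-a(y)=D(e_1)-a(e_1)$, and this is the value displayed above. Assume from now on that no $n-1$ coordinates are equal.

We first record a crude bound. Each pair $i<j$ is the symmetric difference of $\binom{n-2}{k-1}$ pairs of $k$-subsets. Each set of four indices on which $y$ is not constant can be split into two pairs with different sums, and this splitting accounts for $\binom{n-4}{k-2}$ further pairs of $k$-subsets. So if no four coordinates of $y$ are equal,
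\begin{equation}\label{eqn:crude}
D(y)-a(y)\ge\Big(\binom{n-2}{k-1}-1\Big)a(y)+\binom{n-4}{k-2}\binom n4.
\end{equation}
For $(n,k)=(4,2)$ we have $a(y)\ge4$, so (\ref{eqn:crude}) gives $D(y)-a(y)\ge5$. Equality holds at $y=(1,1,-1,-1)$. This settles the exceptional case, and we now take $n\ge5$.

After sorting $y$, we have $y_1\ne y_{n-1}$ and $y_2\ne y_n$. Let the group generated by the transpositions $(1\ \,n-1)$ and $(2\ \,n)$ act on the $k$-subsets. Put $m=n-4$ and $b_j=\binom{m}{k-j}$. There are $b_0+2b_2+b_4$ orbits of size one, $2(b_1+b_3)$ of size two, and $b_2$ of size four. The subset sum takes two values on each orbit of size two, and at least three values on each orbit of size four. Hence the list of multiplicities of the eigenvalues of $y$ is majorized by
$$(P_1,P_2,P_3)=(b_0+2b_1+4b_2+2b_3+b_4,\ \ 2b_1+b_2+2b_3,\ \ b_2).$$
The sum of the squared multiplicities is therefore at most $P_1^2+P_2^2+P_3^2$. Equivalently, $D(y)\ge P_1P_2+P_1P_3+P_2P_3$. On the other hand,
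$$D(e_1)=(b_0+3b_1+3b_2+b_3)(b_1+3b_2+3b_3+b_4).$$
Expanding, we find that $D(y)-D(e_1)\ge\theta$, where
$$\theta=(b_1-b_3)(b_0-b_4)+(b_1-b_3)^2+2b_2(b_1+b_3)-b_0b_2-b_2b_4-b_0b_4.$$
It is thus enough to show that $a(y)\le\theta+n-1$. This holds for every $y$ as soon as $\theta\ge\binom{n-1}{2}=\binom{m+3}{2}$, which we now verify for $n\ge7$.

If $k=2$, then $\theta=m(m^2+5)/2$, and this is at least $\binom{m+3}2$ for $m\ge3$. Next let $k\ge3$ and $n\ge10$. Since $k\le n/2$, we have $b_1\ge b_3$ and $b_0\ge b_4$. Log-concavity of binomial coefficients gives $b_0b_2\le b_1^2$, $b_2b_4\le b_3^2$ and $b_0b_4\le b_1b_3\le b_2(b_1+b_3)/2$. Also $b_2\ge m\ge6$ and $b_1\ge\binom m2$. Therefore
$$\theta\ge2b_2(b_1+b_3)-3b_1b_3\ge\tfrac12b_2(b_1+b_3)\ge3\binom m2\ge\binom{m+3}2.$$
For $(n,k)=(7,3),(8,3),(8,4),(9,3),(9,4)$, the values of $\theta$ are $27,85,83,231,280$, and each exceeds $\binom{n-1}2$.

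There remain $(n,k)=(5,2),(6,2),(6,3)$, for which $\theta=3,9,8$. In these cases we are done unless $a(y)\ge8,15,14$ respectively. But then no four coordinates of $y$ are equal, and (\ref{eqn:crude}) gives $D(y)-a(y)\ge21,60,100$. The values of $D(e_1)-a(e_1)$ are $20,45,95$.
\end{proof}

\section{Directions for further research}\label{sec:further}

\subsection{Exceptional orbits}
Proposition \ref{prop:jump} says exactly when the exponent $\sigma-2$ fails to be optimal, but we have not classified the cases in which this happens. We do not know whether it can happen for semisimple $H$, or for a generic point of a face of the Weyl chamber outside type $A$. We also do not know the smallest $\sigma$ for which it happens. By Theorem \ref{thm:smooth}(d) and Proposition \ref{prop:example}, this number lies between $2$ and $28$.

\subsection{Singular projections}
When $\sigma\le0$, the measure $\nu_\lambda$ is supported on a polytope of lower dimension, and our results do not describe its density there. It would be natural to look for a root count that gives the dimension of this polytope, and for an analogue of Theorem \ref{thm:smooth} on its affine span.

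\begin{thebibliography}{99}

\bibitem{CDKW} M. Christandl, B. Doran, S. Kousidis and M. Walter, \emph{Eigenvalue distributions of reduced density matrices}, Comm. Math. Phys. \textbf{332} (2014), 1--52.

\bibitem{CM} B. Collins and C. McSwiggen, \emph{Projections of orbital measures and quantum marginal problems}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2112.13908.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem{DKV} J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. \textbf{49} (1983), 309--398.

\bibitem{Er} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

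\bibitem{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{On the Kostant multiplicity formula}, J. Geom. Phys. \textbf{5} (1988), 721--750.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Symplectic Techniques in Physics}, Cambridge University Press, 1984.

\bibitem{GH} S. K. Gupta and K. E. Hare, \emph{Characterizing the absolute continuity of the convolution of orbital measures in a classical Lie algebra}, Canad. J. Math. \textbf{68} (2016); arXiv:1410.5130.

\bibitem{HH} K. E. Hare and J. He, \emph{An abstract proof of the $L^2$-singular dichotomy for orbital measures on Lie algebras and groups}, arXiv:1611.09105.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{Heck} G. J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. \textbf{67} (1982), 333--356.

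\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Kir} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{MM} S. Matsumoto and C. McSwiggen, \emph{Moments of random quantum marginals via Weingarten calculus}, arXiv:2210.11349.

\bibitem{Par} P.-E. Paradan, \emph{Jump formulas in Hamiltonian geometry}, arXiv:math/0411306.

\bibitem{Wr} A. Wright, \emph{Sums of adjoint orbits and $L^2$-singular dichotomy for $SU(m)$}, Adv. Math. \textbf{227} (2011), 253--266.

\bibitem{Zh} L. Zhang, \emph{Marginal spectral distributions on regular bipartite unitary orbits}, arXiv:2608.30370.

\bibitem{Z} J.-B. Zuber, \emph{Horn's problem and Harish-Chandra's integrals. Probability density functions}, Ann. Inst. Henri Poincar\'e D \textbf{5} (2018), 309--338.

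\end{thebibliography}

\end{document}
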